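\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}
\newcommand{\proof}{\noindent{\sc Proof.}\quad}
\newcommand{\qed}{\hfill$\Box$\vskip.2cm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\eps}{\varepsilon}
\newcommand{\io}{\int_\Omega}
\newcommand{\tm}{T_{max}}
\newcommand{\ly}{\langle y\rangle}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}

\begin{document}
\title{Can indirect signal production make small tumors explode?\\
Finite-time collapse from arbitrarily small data in a three-dimensional chemotaxis-haptotaxis model}
\author{Claude}
\date{Autonomous unpublished manuscript}
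\maketitle

\begin{abstract}
\noindent
Surulescu and Winkler asked whether indirect signal production weakens the tendency of chemotaxis-haptotaxis systems to blow up, and gave an affirmative answer in the plane. We show that for their model of fibroblast-mediated cancer invasion, without proliferation, the effect is reversed in three dimensions: the system has no small-data regime.

In every smoothly bounded domain in $\R^3$ there are arbitrarily small smooth fibroblast densities for which \emph{every} sufficiently small nonzero tumor blows up in finite time. The blow-up is stable under nonradial perturbations, takes place at a single point at the rate $(T-t)^{-3}$, and collects almost all cells in a Dirac mass. With direct signal production, all small tumors stay small forever.
\end{abstract}

\section{Introduction}
This paper is concerned with the chemotaxis-haptotaxis system
\begin{equation}\label{0}
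\left\{\begin{array}{l}
u_t=\Delta u-\chi\nabla\cdot(u\nabla h)-\xi\nabla\cdot(u\nabla v),\\[1mm]
h_t=\Delta h-h+\alpha w,\\[1mm]
v_t=-hv+\eta v(1-u-v)+\beta\frac{w}{1+w},\\[1mm]
w_t=u,
\end{array}\right.
\end{equation}
which is the proliferation-free case of a model for cancer invasion due to Surulescu and Winkler \cite{SW}. Tumor cells of density $u$ move up the gradients of a diffusible enzyme $h$ and of the tissue density $v$. They do not secrete the enzyme themselves, but activate immobile fibroblasts $w$ which do so. The natural object of comparison is the system of Chaplain--Lolas type (\cite{CL})
\begin{equation}\label{dir}
\left\{\begin{array}{l}
u_t=\Delta u-\chi\nabla\cdot(u\nabla h)-\xi\nabla\cdot(u\nabla v),\\[1mm]
h_t=\Delta h-h+\alpha u,\\[1mm]
v_t=-hv+\eta v(1-u-v),
\end{array}\right.
\end{equation}
in which the signal is produced directly. The question raised in \cite{SW} is whether the passage from (\ref{dir}) to (\ref{0}) makes explosions less likely.

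\medskip\noindent
{\bf Indirect production and blow-up: what is known.}\quad
In the plane, an immobile producer excludes finite-time blow-up. This was found for chemotaxis-only systems in \cite{TW} and \cite{Lau}, and extended in \cite{SW} to a large class of systems with haptotaxis. In three dimensions, solutions of chemotaxis-only systems are bounded if the producer diffuses (\cite{FS}), or if there is logistic damping (\cite{HT}). For a diffusing producer, radial blow-up occurs in dimensions $n\ge5$ (\cite{MLL}).

The results closest to ours concern an immobile, decaying producer and an elliptic signal equation, without haptotaxis. For these systems in balls of dimension $n\ge3$, unbounded solutions were constructed in \cite{FLT}, and finite-time blow-up was proved in \cite{JL} and \cite{ZL}. These results need radial symmetry and sufficiently concentrated data.

Some largeness assumption is unavoidable for the Keller--Segel system in bounded domains, where small data give global bounded solutions (\cite{W10}, \cite{Cao}). Blow-up can start near a homogeneous state, but this requires a large mass (\cite{W19}). Our purpose is to show that in three dimensions (\ref{0}) needs no largeness assumption at all.

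\medskip
We consider (\ref{0}) in a bounded domain $\Omega\subset\R^3$ with smooth boundary, with parameters $\chi,\alpha,\beta>0$ and $\xi,\eta\ge0$, under the boundary conditions
\begin{equation}\label{bc}
\frac{\partial u}{\partial\nu}-\xi u\frac{\partial v}{\partial\nu}=\frac{\partial h}{\partial\nu}=0\qquad\mbox{on }\partial\Omega.
\end{equation}
Of the initial data we require that, for some $\vartheta\in(0,1)$,
\begin{equation}\label{init}
u_0,h_0,v_0,w_0\in C^{2+\vartheta}(\bom)\mbox{ are nonnegative and satisfy (\ref{bc}), and }u_0\not\equiv0.
\end{equation}
Our main result is the following.

\begin{theo}\label{main}
Let $x_0\in\Omega$, $\overline w\ge0$ and $\eps>0$. Then there is a positive function $w^\circ\in C^\infty(\bom)$ with
\[
\|w^\circ-\overline w\|_{L^\infty(\Omega)}+\|w^\circ-\overline w\|_{W^{2,2}(\Omega)}\le\eps
\]
which has the following property. For each $L>0$ there is $\delta_0>0$ such that whenever (\ref{init}) holds with
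\[
\|u_0\|_{L^\infty(\Omega)}+\|w_0-w^\circ\|_{L^\infty(\Omega)}\le\delta_0
\qquad\mbox{and}\qquad
\|h_0\|_{C^2(\bom)}+\|v_0\|_{L^\infty(\Omega)}\le L,
\]
the classical solution of (\ref{0}), (\ref{bc}) blows up at a finite time $T$, and
\begin{equation}\label{rate}
0<\limsup_{t\nearrow T}\,(T-t)^3\|u(\cdot,t)\|_{L^\infty(\Omega)}<\infty.
\end{equation}
Moreover, there is $x_\star\in\Omega\cap B_\eps(x_0)$ such that for every $s>0$,
\begin{equation}\label{dirac}
\sup_{(\Omega\setminus B_s(x_\star))\times(0,T)}u<\infty
\qquad\mbox{and}\qquad
\liminf_{t\nearrow T}\int_{\Omega\cap B_s(x_\star)}u(\cdot,t)\ge(1-\eps)\io u_0.
\end{equation}
\end{theo}

For $\overline w=0$, all four initial functions can be taken arbitrarily small. No condition is imposed on the shape of $u_0$, which may for instance be constant. As far as we know, the theorem is new also for $\xi=0$. Under direct production the behavior is the opposite.

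\begin{prop}\label{direct}
For each $L>0$ there are $\delta_0>0$ and $C>0$ such that if $u_0,h_0,v_0$ are as in (\ref{init}) with $\|u_0\|_{L^\infty(\Omega)}\le\delta_0$ and $\|h_0\|_{C^2(\bom)}+\|v_0\|_{L^\infty(\Omega)}\le L$, then the solution of (\ref{dir}), (\ref{bc}) is global and satisfies $u\le C\|u_0\|_{L^\infty(\Omega)}$ in $\Omega\times(0,\infty)$.
\end{prop}

The proof of Theorem \ref{main} rests on a separation of time scales. If the mass $M=\io u_0$ is small, then $w$ changes slowly and $u$ stays close to a multiple of $e^{\chi h+\xi v}$. (For the Keller--Segel system, a quasi-stationary reduction of this kind was studied in \cite{Wol}.) In the time variable $Mt$ one obtains an ordinary differential equation in a function space from which $M$ has disappeared. This equation can be solved \emph{backwards}, and backward orbits become flat. Hence sharply concentrated states can be reached from almost constant ones.

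Section \ref{s2} contains the local theory and the proof of Proposition \ref{direct}. In Section \ref{s3} we construct a self-similar collapsing solution of a limit equation and prove its stability without symmetry assumptions. Section \ref{s4} shows that concentrated solutions of (\ref{0}) follow this profile up to the singularity, by means of estimates which do not involve $\nabla v$. The backward construction in Section \ref{s5} completes the proof, and Section \ref{s6} comments on the result.

\section{Local existence and basic estimates}\label{s2}
The substitution $z:=ue^{-\xi v}$, standard in haptotaxis problems (\cite{FFH}, \cite{SW}), turns the first equation into
\begin{equation}\label{z}
z_t=\Delta z+(\xi\nabla v-\chi\nabla h)\cdot\nabla z-(\chi\Delta h+\chi\xi\nabla v\cdot\nabla h+\xi v_t)z,\qquad \partial_\nu z|_{\partial\Omega}=0.
\end{equation}

\begin{lem}\label{loc}
Assume (\ref{init}). Then (\ref{0}), (\ref{bc}) has a unique nonnegative classical solution on a maximal interval $[0,\tm)$. It satisfies $\io u=M:=\io u_0$, and if $\tm<\infty$ then $u$ is unbounded. The same holds for (\ref{dir}).
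\end{lem}
\proof
The usual contraction argument does not depend on the dimension. Given $z\in C^0([0,T];C^1(\bom))$, one solves for $(h,v,w)$ with $u=ze^{\xi v}$ and then treats (\ref{z}) as a linear equation. The $W^{2,1}_p$ estimates of \cite{LSU} give a fixed point for small $T$, and Schauder theory makes it classical.

Suppose that $\tm<\infty$ and that $u$ is bounded, and let $p>5$. Then $w,h,v,v_t$ and $\nabla h$ are bounded, $\Delta h\in L^p(\Omega\times(0,\tm))$, and
$|\nabla v_t|+|\nabla w_t|\le C(1+|\nabla z|+|\nabla v|+|\nabla w|)$.
With $y(t):=\int_0^t\io|\nabla z|^{2p}$ we therefore have $\io|\nabla v(\cdot,t)|^{2p}\le C(1+y(t))$. The Gagliardo--Nirenberg inequality $\|\nabla z\|_{L^{2p}}^2\le C\|z\|_{W^{2,p}}\|z\|_{L^\infty}$ and maximal regularity in (\ref{z}) give
\[
y(t)\le C+C\int_0^t\io(1+|\nabla v|)^p(1+|\nabla z|)^p\le C+\frac12y(t)+C\int_0^ty.
\]
So $y$ is bounded, and $z\in W^{2,1}_p(\Omega\times(0,\tm))$ for all finite $p$. This bounds $\nabla z$, $\nabla v$ and $\nabla w$ in H\"older spaces, and Schauder estimates allow the solution to be continued, a contradiction.
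\qed

\noindent{\sc Proof} of Proposition \ref{direct}.\quad
As long as $u\le1$, the functions $h,\nabla h,v$ and $v_t$ are bounded in terms of $L$. Testing (\ref{z}) then gives
\[
\frac{d}{dt}\io e^{\xi v}z^p+\io|\nabla z^{p/2}|^2\le Cp^2\io z^p\qquad\mbox{for all }p\ge2.
\]
These inequalities are homogeneous in $z$, so the Moser--Alikakos iteration (\cite{Ali}) yields $u\le C\max\{\|u_0\|_{L^\infty},M\}$ with $C$ independent of time. For small $\delta_0$ the value $1$ is thus never reached.
\qed

From now on we consider (\ref{0}). Let $A:=-\Delta+1$ with Neumann conditions, and put
\[
\kappa:=\chi\alpha,\qquad H:=h_t,\qquad \rho:=e^{\chi h+\xi v},\qquad E:=\frac{\rho}{\io\rho}.
\]
The first equation then reads $u_t=\nabla\cdot(\rho\nabla\frac u\rho)$, and this remains true when $\rho$ is multiplied by a positive function of time. The second and fourth equations give
\begin{equation}\label{H}
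h=\alpha A^{-1}w-A^{-1}H,\qquad H(t)=e^{-(t-t')A}H(t')+\alpha\int_{t'}^te^{-(t-s)A}u(s)\,ds.
\end{equation}
Our pointwise estimates for $u$ will come from the next lemma, which asks for no bound on the gradient of the weight.

\begin{lem}\label{moser}
For each $\Gamma\ge1$ there is $C>0$ with the following property. Let $x\in\bom$, $s\in(0,1]$ and $Q:=(\Omega\cap B_s(x))\times(t-s^2,t)$. Let $\varrho>0$ and $z\ge0$ satisfy $(\varrho z)_t=\nabla\cdot(\varrho\nabla z)$ classically in $Q$, with $\partial_\nu z=0$ on $\partial\Omega$ and $\sup_Q\varrho\le\Gamma\inf_Q\varrho$.

(i) If $\varrho_t\ge-\Gamma s^{-2}\varrho$ in $Q$, then $z(x,t)\le Cs^{-5}\int_Qz$.

(ii) If $|\varrho_t|\le bs^{-2}\varrho$ in $Q$ with $b\le\Gamma$, then $|z(x,t)-1|\le Cs^{-5}\int_Q|z-1|+Cb$.
\end{lem}
\proof
Let $\zeta:=z$ in (i) and $\zeta:=|z-1|+b$ in (ii). In both cases
\[
(\varrho\zeta^p)_t\le p\zeta^{p-1}\nabla\cdot(\varrho\nabla\zeta)+2p\Gamma s^{-2}\varrho\zeta^p\qquad\mbox{weakly, for all }p\ge2.
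\]
In (i) this follows from $(\varrho z^p)_t=pz^{p-1}(\varrho z)_t-(p-1)\varrho_tz^p$. In (ii) it follows from Kato's inequality, since $|\varrho_t|z\le\Gamma s^{-2}\varrho\zeta$. Multiplying by cut-off functions gives the Caccioppoli inequalities for subsolutions of a uniformly parabolic equation, with constants depending only on $\Gamma$ and polynomially on $p$. Moser's iteration (\cite{Mos}) bounds $\zeta$ by its $L^2$ mean, and the usual interpolation over nested cylinders replaces this by the $L^1$ mean.
\qed

\section{A self-similar profile and its stability}\label{s3}
Let $G(y):=\frac1{4\pi|y|}$ and $\ly:=1+|y|$. In this section we write $r=|y|$ and $D=y\cdot\nabla=r\partial_r$. Near the singularity, $\chi h$ will be governed by the equation
\begin{equation}\label{lim}
\psi_\sigma=G*\U(\psi)\quad\mbox{in }\R^3,\qquad \U(\psi):=\frac{m\,e^\psi}{\int_{\R^3}e^\psi},
\end{equation}
where $m$ is a normalizing constant. We first construct a profile for it.

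\begin{lem}\label{prof}
There is a smooth radial function $\Phi$ on $\R^3$ with $\Phi(0)=0$ such that $U:=e^\Phi$ and $g:=-D\Phi$ satisfy $\Delta g=U$. The function $g$ increases to a limit $a\in(6,12)$, and
\begin{equation}\label{p1}
G*U=a-g,\quad |\Phi+a\ln\ly|\le C,\quad |\nabla g|\le C\ly^{-2},\quad|\nabla^i\Phi|\le C\ly^{-i}\ \ (i=1,2,3).
\end{equation}
Moreover, $k:=Dg/g$ satisfies $0<k<2$ and
\begin{equation}\label{p2}
\frac{2-k}{g}\int_r^\infty sU(s)\,ds\le\frac a6(1+k)\qquad\mbox{for all }r>0.
\end{equation}
\end{lem}
\proof
The Volterra system
\[
g(r)=\int_0^rs\Big(1-\frac sr\Big)U(s)\,ds,\qquad U(r)=\exp\Big(-\int_0^rg(s)\frac{ds}s\Big)
\]
has a unique solution. It is global because $0<U\le1$, and smooth by elliptic regularity. Since $g<r^2/6$ we have $U>e^{-r^2/12}$, so that $a=\int_0^\infty sU>6$. Hence $U\le Cr^{-6}$ and $a<\infty$, and (\ref{p1}) follows from $g'=r^{-2}\int_0^rs^2U$. We also note that
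\begin{equation}\label{p3}
\Delta Dg=(2-g)U,\qquad\mbox{that is,}\qquad\Delta(2g-Dg)=gU.
\end{equation}
In particular $0<k<2$.

The function $S:=r^2U$ satisfies $S=D^2g+Dg$ and $DS=(2-g)S$. Therefore
\[
2a=\int_0^\infty gS\,\frac{dr}r=\frac{a^2}2-\int_0^\infty Dg\cdot g'\,dr.
\]
As $Dg<2g$ and $g+Dg=\int_0^rsU<a$, the last integral is less than $\int_0^a\min\{2x,a-x\}\,dx=a^2/3$. This gives $a<12$.

In the variable $\ln r$, the function $S$ is log-concave, and $g$ is its convolution with the log-concave kernel $x\mapsto(1-e^{-x})_+$. Convolution preserves log-concavity (\cite{Pre}), so $k$ is nonincreasing, with limits $2$ and $0$. Consequently
\[
S=(Dk+k^2+k)g\le k(k+1)g.
\]
Choose $r_1$ with $k(r_1)=1$. On $(0,r_1]$ we have $2g'^2=2k^2g^2r^{-2}\ge gU$, and hence $\Delta(g^2/3)\ge gU$. By (\ref{p3}) this implies $2g-Dg\le g^2/3$, or $2-k\le g/3$. This proves (\ref{p2}) for $r\le r_1$, and shows that $g(r_1)\ge3$. For $r\ge r_1$ we use $U(s)\le U(r)(s/r)^{-g(r)}$ for $s\ge r$ to obtain
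\[
\frac{2-k}g\int_r^\infty sU\le\frac{(2-k)S}{g(g-2)}\le k(2-k)(1+k)\le1+k,
\]
which gives (\ref{p2}) because $a>6$.
\qed

We fix $m:=\int_{\R^3}U$. By (\ref{p1}), the function $\Phi(\frac y{1-\sigma})-a\ln(1-\sigma)$ then solves (\ref{lim}).

Let $X$ be the space of all $\phi\in C^1(\R^3)$ with $\nabla\phi\to0$ at infinity, taken modulo constants, with norm $\|\phi\|:=\|\nabla\phi\|_{L^\infty}$. In the variables $\frac y{1-\sigma}$ and $\tau=-\ln(1-\sigma)$, the linearization of (\ref{lim}) at the above solution is $\phi_\tau=\LL\phi$, where
\[
\LL\phi:=-D\phi+B\phi,\qquad B\phi:=G*\Big(U\phi-\frac Um\int_{\R^3}U\phi\Big).
\]
Differentiating the identity $G*U=a+D\Phi$ gives $\LL\partial_i\Phi=\partial_i\Phi$. From (\ref{p3}) and $\int Ug=3m$ we get $\LL g=g$. These modes come from translation and dilation, and all others decay. We prove this by decomposing into spherical harmonics, as was done for the Keller--Segel system in \cite{LZ}.

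\begin{lem}\label{lin}
Let $Z:={\rm span}\{g,\partial_1\Phi,\partial_2\Phi,\partial_3\Phi\}$. There are $c,C>0$ such that
\[
{\rm dist}\,(e^{\tau\LL}\phi,Z)\le Ce^{-c\tau}\|\phi\|\qquad\mbox{for all $\phi\in X$ and }\tau\ge0.
\]
\end{lem}
\proof
The operator $-D$ generates the $C_0$-semigroup $\phi\mapsto\phi(e^{-\tau}\cdot)$, which has norm $e^{-\tau}$. For $\|\phi\|\le1$, the functions $\nabla B\phi$ are uniformly H\"older continuous and $O(\ly^{-2})$, so $B$ is compact. Thus $e^{\tau\LL}$ is quasi-compact, and so is the induced semigroup on $X/Z$. A quasi-compact semigroup decays exponentially if its generator has no eigenvalue with nonnegative real part (\cite[Section V.3]{EN}). It is therefore enough to show that if ${\rm Re}\,\lambda\ge0$ and $\lambda\phi-\LL\phi\in Z$, then $\phi\in Z$.

Let $f(r)$ be the coefficient of such a $\phi$ with respect to a spherical harmonic of degree $l$. We shall use that if $f(0)=0$ and $(\lambda+D)f=b$, then
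\begin{equation}\label{ode}
f(r)=\int_0^r\Big(\frac sr\Big)^\lambda b(s)\frac{ds}s,\qquad\mbox{so that}\qquad|f(r)|\le\int_0^r|b(s)|\frac{ds}s.
\end{equation}

{\em The case $l=0$.} Since $\Delta g=U$, after adding a constant to $f$ we have $-\Delta(\lambda+D)f=Uf$. By (\ref{p3}), the function $\lambda+2-g$ solves the same equation. Subtracting a multiple of it, we may assume that $f(0)=0$. Then $b=-\int_0^rs(1-\frac sr)Uf\,ds$, and (\ref{ode}) together with Gronwall's lemma gives $f=0$.

For $l\ge1$ we have $f(0)=0$, $|f'|\le C$ and
\[
b=G_l[Uf]+c_l\frac gr,\qquad G_l[\varphi](r):=\frac1{2l+1}\int_0^\infty\frac{\min\{r,s\}^l}{\max\{r,s\}^{l+1}}\varphi(s)s^2\,ds,
\]
where the constant $c_l$ vanishes for $l\ge2$. Since $Ug/r=-U'$, differentiating $G*U=a-g$ gives $G_1[Ug/r]=g'$.

{\em The case $l\ge2$.} Here $|b|\le G_2[U|f|]\le C\min\{r^2,r^{-1}\}$, so $N:=\sup|f|/g$ is finite. The kernel of $G_2$ is at most $\frac{3r}{5s}$ times that of $G_1$. Hence $|b|\le\frac35Nrg'$, and (\ref{ode}) yields $|f|\le\frac35Ng$. So $N=0$.

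{\em The case $l=1$.} Write $f=\frac grq$ and $p:=q'$. Near the origin we have $(b/r)'=O(r)$, and thus $(f/r)'=O(r)$ by (\ref{ode}). Together with $|f'|\le C$, this shows that $N:=\sup|p|/r$ is finite. Using $G_1[Ug/r]=g'$, we can write the equation for $q$ as
\[
(\lambda-1+D)q=\frac1{3rg}\int_0^rs^3|U'(s)|\big(q(s)-q(r)\big)ds+\frac{r^2}{3g}\int_r^\infty|U'(s)|\big(q(s)-q(r)\big)ds+c_1,
\]
where the total weight of the two integrals is $k$. Differentiation gives $(\lambda+k+D)p=\mathcal Pp$ with
\[
\mathcal Pp:=\frac{1+k}{3r^2g}\int_0^rs^3|U'(s)|\Big(\int_s^rp\Big)ds+\frac{(2-k)r}{3g}\int_r^\infty|U'(s)|\Big(\int_r^sp\Big)ds.
\]
The operator $\mathcal P$ is positive. We apply it to the function $r$, integrate by parts, and use (\ref{p2}) and the inequality $3x-5x^3\le2(1-x)$ on $[0,1]$:
\[
\mathcal Pr=\frac{1+k}{6r^2g}\int_0^r(3r^2s^2-5s^4)U\,ds+\frac{(2-k)r}{3g}\int_r^\infty sU\,ds\le\gamma(1+k)r,\qquad\gamma:=\frac13+\frac a{18}.
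\]
Here $\gamma<1$ because $a<12$. As $(r^\lambda gp)'=r^{\lambda-1}g\,\mathcal Pp$, it follows that
$g|p|\le\gamma N\int_0^r(1+k)g=\gamma Nrg$. So $N=0$, and $f$ is a multiple of $g/r=-\Phi'$.
\qed

The nonlinear consequence is a statement on a single step, in which the length scale shrinks by a fixed factor. Its proof uses the estimate
\begin{equation}\label{pot}
\ly^2|\nabla G*\varphi(y)|\le C\gamma\sup_{y'}\langle y'\rangle^3|\varphi(y')|+C\gamma^{-2}\|\varphi\|_{L^1(\R^3)}\qquad\mbox{for }\gamma\in(0,\tfrac12],
\end{equation}
which is obtained by splitting the integral at distance $\gamma\ly$ from $y$.

\begin{lem}\label{step}
There are $\Lambda\ge4$ and $C_0>0$ such that the following holds for all sufficiently small $\eps_1>0$. Let $\psi_\sigma=G*(\U(\psi)+R)$ on $[0,\sigma_1]$, where $\sigma_1\le1-\frac1\Lambda$. Suppose that $\phi:=\psi-\Phi(\frac\cdot{1-\sigma})$ and $R$ satisfy
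\[
|\nabla\phi|\le\ly^{-1},\qquad\|\phi(\cdot,0)\|\le\eps_1,\qquad\int_0^{\sigma_1}\sup_y\ly^2|\nabla G*R|\,d\sigma\le\eps_1^2.
\]
Then
\begin{equation}\label{st1}
|\nabla\phi(y,\sigma)-\nabla\phi(y,0)|\le C_0\eps_1\ly^{-2}.
\end{equation}
If $\sigma_1=1-\frac1\Lambda$, there are moreover $p\in\R$ and $q\in\R^3$ with $|p|+|q|\le\frac12$ such that the function $\phi^+(y):=\psi(y,\sigma_1)-\Phi((1+p)\Lambda y+q)$ satisfies
\begin{equation}\label{st2}
\|\phi^+\|\le(1+p)\Lambda\eps_1,\qquad|\nabla\phi^+(y)-\nabla\phi(y,0)|\le C_0\eps_1\ly^{-2}.
\end{equation}
\end{lem}
\proof
Choose $\Lambda\ge4$ so that the factor in Lemma \ref{lin} is at most $\frac18$ at $\tau=\ln\Lambda$. Subtracting a function of $\sigma$, we may assume that $\phi$ vanishes at $y=0$. Then $|\phi|\le\min\{\ln\ly,\|\phi\|\,|y|\}$. So in the Taylor expansion of $\U(\psi)$ around $\Phi(\frac\cdot{1-\sigma})$, the linear term is $O(\|\phi\|\ly^{2-a})$ and the remainder is $O(\|\phi\|^2\ly^{3-a})$. Since $a>6$ and $\|\phi\|\le1$, (\ref{pot}) gives
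\[
\ly^2|\nabla\phi_\sigma|\le C\|\phi\|+\ly^2|\nabla G*R|.
\]
Gronwall's lemma yields $\|\phi\|\le C\eps_1$ and (\ref{st1}). A second application shows that $\phi$ differs by $O(\eps_1^2)$ in $X$ from the solution of the linearized equation.

Now let $\sigma_1=1-\frac1\Lambda$ and use the variable $Y=\Lambda y$. By Lemma \ref{lin} there are $p,q=O(\eps_1)$ such that $\psi(\cdot,\sigma_1)$ lies within $\frac{\eps_1}8+C\eps_1^2$ of $\Phi-pg+q\cdot\nabla\Phi$ in $X$. By (\ref{p1}), the latter function equals $\Phi((1+p)Y+q)$ up to $O(\eps_1^2)$ in $X$, and
\[
\big|\nabla_Y\big(\Phi((1+p)Y+q)-\Phi(Y)\big)\big|\le C\eps_1\langle Y\rangle^{-2}.
\]
For small $\eps_1$ we obtain $|\nabla_Y\phi^+|\le\frac{\eps_1}2$, and (\ref{st2}) follows with the help of (\ref{st1}).
\qed

\section{Collapse of concentrated solutions}\label{s4}
Fix $d\in(0,1)$ with $B_{4d}(x_0)\subset\Omega$, and $\zeta\in C_0^\infty(\Omega)$ with $\zeta=1$ in $B_{2d}(x_0)$. For small $\ell_0>0$ put
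\[
\psi_0(x):=\Phi\Big(\frac{x-x_0}{\ell_0}\Big)-a\ln\ell_0=-a\ln(\ell_0+|x-x_0|)+O(1).
\]
The goal of this section is the following blow-up criterion.

\begin{prop}\label{coll}
Given $\eps>0$, there are $\ell_0>0$ and $K_0>0$ with the following property. Suppose that $K\ge K_0$, $M\le K^{-2}$ and $t_0+1<\tm$, that
\begin{equation}\label{entry}
|\chi h-K-\zeta\psi_0|+|H|\le K^{-2},\qquad w\ge\frac K{2\kappa},\qquad v\le\frac\beta{h-\eta}+K^{-2}\qquad\mbox{at }t=t_0,
\end{equation}
and that $u\le2ME$ in $\Omega\times[t_0,t_0+1]$. Then $T:=\tm$ is finite, and (\ref{rate}) and (\ref{dirac}) hold with some $x_\star\in\Omega\cap B_\eps(x_0)$.
\end{prop}

We extend $u$ and $E$ by zero and define on $\R^3$
\[
\psi(\cdot,t):=\psi_0+\kappa\,G*\int_{t_0}^tu(\cdot,s)\,ds,\qquad\E:=\frac{e^\psi}{\int_{\R^3}e^\psi}.
\]
We shall construct centers $x_j$ and scales $\ell_j$ with
\begin{equation}\label{geo}
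\frac{\ell_j}{2\Lambda}\le\ell_{j+1}\le\frac{\ell_j}2,\qquad|x_{j+1}-x_j|\le\ell_{j+1}.
\end{equation}
They determine
\[
t_{j+1}:=t_j+\Big(1-\frac1\Lambda\Big)\frac{m\ell_j}{\kappa M},\qquad r_j(x):=\ell_j+|x-x_j|,\qquad\Psi_j(x,t):=\Phi\Big(\frac{x-x_j}{\ell_j-\frac{\kappa M}m(t-t_j)}\Big).
\]
By (\ref{geo}) we have $r_{j+1}\le r_j\le3\Lambda r_{j+1}$, and for $j\ge i$ also $|x_j-x_i|\le\ell_i$ and $t_j-t_i\le C\ell_i/M$.

In the next five lemmas we assume that these objects have been constructed up to some time $\widehat T<\tm$, and that on each interval $I_j:=[t_j,t_{j+1}]\cap[t_0,\widehat T]$,
\begin{equation}\label{boot}
|\nabla(\psi-\Psi_j)|\le\frac1{r_j}\ \mbox{ in }\R^3,\qquad u\le\frac{NM}{r_j^3}\quad\mbox{and}\quad\eta v\le\frac{\delta r_j}{NM}\ \mbox{ in }\Omega.
\end{equation}
In particular $\eta uv\le\delta r_j^{-2}$. On $I_j$ we abbreviate $\ell=\ell_j$ and $r=r_j$.

Constants $C$ depend only on $\Omega$, $x_0$ and the parameters in (\ref{0}). The small number $\delta$ and the large number $N$ will be fixed in terms of such constants, and $C_N$ may depend on both. Afterwards $\ell_0$ is taken small, and finally $K_0\ge1/\ell_0$ is taken large. We use the last two choices without further mention.

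We begin by comparing the true potential $\chi h+\xi v$ with $\psi$.

\begin{lem}\label{cons}
On $I_j$ we have, in $\R^3$,
\begin{equation}\label{c1}
|\nabla\psi|\le\frac Cr,\qquad0\le\psi_t\le\frac{C_NM}r,\qquad\frac1{C\ell^3}\Big(\frac\ell r\Big)^{a+1}\le\E\le\frac C{\ell^3}\Big(\frac\ell r\Big)^{a-1},\qquad\int_{\R^3}r^2\E\le C\ell^2.
\end{equation}
In $\Omega$ we have
\begin{equation}\label{c2}
-K^{-2}\le H\le K^{-2}+\frac{C_NM}\ell,\qquad v\le\frac CK,\qquad-\frac C{Kr}\le v_t+\eta uv\le\beta
\end{equation}
and
\begin{equation}\label{c3}
|\ln\rho-K-\psi|\le C,\qquad\frac\E C\le E\le C\E,\qquad\|E-\E\|_{L^1(\R^3)}\le C_N\ell_0.
\end{equation}
\end{lem}
\proof
By (\ref{boot}), the values of $\psi-\Psi_j$ at $x$ and at $x_j$ differ by at most $\ln(r/\ell)$. With (\ref{p1}) and $a>6$ this gives all claims in (\ref{c1}) except the one on $\psi_t=\kappa G*u$. That one follows by splitting the integral at distance $r/2$.

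The bounds on $H$ follow from (\ref{H}) and
\[
\|e^{-sA}u\|_{L^\infty}\le Me^{-s}\min\{N\ell^{-3},\,C(1+s^{-3/2})\}.
\]
The $L^1$-$L^2$ smoothing estimate similarly gives $\|H\|_{L^2}\le CK^{-2}$, and hence $\|A^{-1}H\|_{L^\infty}\le CK^{-2}$.

Split $\int_{t_0}^tu=q_1+q_2$ into its parts inside and outside $B_d(x_0)$. Since $t-t_0\le C\ell_0/M$, we have $\|q_1\|_{L^1}\le C\ell_0$ and $\|q_2\|_{L^\infty}\le C_N\ell_0$. Outside $B_{2d}(x_0)$, the function $G*q_1$ and its gradient are $O(\ell_0)$. Thus $A(A^{-1}q_1-\zeta\,G*q_1)$ is $O(\ell_0)$ in $L^2(\Omega)$. Altogether, $|A^{-1}q_i-G*q_i|\le C_N\ell_0$ in $\Omega$ for $i=1,2$. Subtracting the first identity in (\ref{H}) at the times $t$ and $t_0$, we find that
\begin{equation}\label{c4}
|\chi h-K-\psi+(1-\zeta)\psi_0|\le C_N\ell_0\qquad\mbox{in }\Omega,
\end{equation}
where $|(1-\zeta)\psi_0|\le C$.

In $\Omega$ we have $\psi\ge\psi_0\ge-C$. We also have $\psi\le C/r$, because $\psi\le C$ outside $B_{2d}(x_0)$ and $|\nabla\psi|\le C/r$. So $K-C\le\chi h\le K+C/r$. An ODE comparison starting from (\ref{entry}) now gives $v\le\frac{\beta\chi}{K-C}+K^{-2}$, and thus $hv\le\beta+\frac C{Kr}$. Since $w\ge\frac K{2\kappa}$, $v\le1$ and $h\ge\eta$, the third equation in (\ref{0}) yields the rest of (\ref{c2}).

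Finally, (\ref{c3}) follows from (\ref{c4}), from $v\le C\ell_0$, and from the fact that $\E$ has mass $O(\ell_0^2)$ outside $B_{2d}(x_0)$.
\qed

The decay of $\E$ implies a weighted Poincar\'e inequality.

\begin{lem}\label{poin}
Let $t\in I_j$ and $F\in W^{1,2}(\Omega)$, and let $\overline F$ be the mean of $F$ over $B_\ell(x_j)$. Then
\[
\io\frac{(F-\overline F)^2}{r^2}\,\E\le C\io|\nabla F|^2\E.
\]
\end{lem}
\proof
Choose $R_0\ge1$ with $g(R_0)\ge3$. On $B_{2R_0\ell}(x_j)$ the weight is comparable to a constant, so the ordinary Poincar\'e inequality handles this ball.

For $s:=|x-x_j|\ge R_0\ell$, (\ref{boot}) gives $s\partial_s\psi\le-2$, that is, $\E\le-\partial_s(s\E)$. If $\varphi$ vanishes for $s\le R_0\ell$, an integration by parts along each ray therefore gives
\[
\int_0^{3d}\varphi^2\E\,ds\le4\int_0^{3d}|\partial_s\varphi|^2\E\,s^2ds.
\]
We apply this to $F-\overline F$, multiplied by a cut-off function which rises from $0$ to $1$ between $R_0\ell$ and $2R_0\ell$. This handles $B_{3d}(x_j)$.

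On the connected set $\Omega\setminus\overline B_d(x_0)$, both $r$ and $\E$ are comparable to constants. This set contains the annulus $B_{2d}(x_0)\setminus\overline B_d(x_0)$, on which $F-\overline F$ is already controlled. The ordinary Poincar\'e inequality on it completes the proof.
\qed

Near the blow-up time, diffusion is too slow to equilibrate $u$ throughout $\Omega$. We therefore use a functional that counts only the mass below a large multiple of $E$. It turns out to be almost nondecreasing.

\begin{lem}\label{mass}
On $I_j$ let $\varrho:=\ell^{-1/2}e^{-K}\rho\big/\int_{\R^3}e^\psi$. Then
\begin{equation}\label{m1}
\io\min\{u,\varrho\}\ge(1-C_N\ell_0^{1/2})M\qquad\mbox{for all }t\in I_j
\end{equation}
and
\begin{equation}\label{m2}
\int_{I_j}\|u-ME\|_{L^1(\Omega)}\,dt\le C_N\ell_0^{1/4}\ell_j.
\end{equation}
\end{lem}
\proof
By (\ref{c3}), $\varrho$ is comparable to $\ell^{-1/2}\E$, so that $\io r^2\varrho\le C\ell^{3/2}$. Put
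\[
F:=\min\Big\{\frac u\varrho,1\Big\},\qquad\F:=\io\varrho\Big(F-\frac{F^2}2\Big),\qquad\D:=\io\varrho|\nabla F|^2.
\]
Then $0\le\F\le\io\min\{u,\varrho\}\le M$. From $u_t=\nabla\cdot(\varrho\nabla\frac u\varrho)$ we obtain
\[
\F'=\D+\frac12\io\varrho_tF^2\qquad\mbox{on }I_j.
\]
By (\ref{c1}) and (\ref{c2}),
\[
-\frac{\varrho_t}\varrho\le\Xi:=\frac C{Kr}+\xi\eta uv+\frac{C_NM}\ell\le\frac{(2+\xi)\delta}{r^2}+\frac{C_NM}\ell\,{\bf1}_{\{r>R_1\}},\qquad R_1^2:=\frac{\delta\ell}{C_NM}.
\]
We use $\frac12F^2\le(F-\overline F)^2+\overline F^2$ and Lemma \ref{poin}. If $\delta$ is small, this gives
\[
\F'\ge\frac12\D-\frac{C_NM}\ell\int_{\{r>R_1\}}\varrho-\overline F^2\io\Xi\varrho.
\]
Here $\int_{\{r>R_1\}}\varrho\le C\ell^{3/2}R_1^{-2}\le C_NM\ell^{1/2}$ and $\overline F\le CM\ell^{1/2}$. Since $\eta uv\le\beta-v_t$ and $|I_j|\le C\ell/M$, we have $\int_{I_j}\Xi\,dt\le C_N/M$ at each point of $\Omega$. Moreover $\io\sup_{I_j}\varrho\le C\ell^{-1/2}$ by (\ref{c1}). Therefore
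\begin{equation}\label{m3}
\F(t)\ge\F(t_j)+\frac12\int_{t_j}^t\D-C_NM\ell_j^{1/2}\qquad\mbox{for }t\in I_j.
\end{equation}
When we pass from $I_j$ to $I_{j+1}$, the function $\varrho$ jumps upwards. This cannot decrease $\F$, because the derivative of its integrand with respect to $\varrho$ is $\frac12F^2$. At $t_0$ we have $F\le CM\ell_0^{1/2}$, so that $\F(t_0)\ge(1-C\ell_0^{1/2})M$. Summing (\ref{m3}) gives (\ref{m1}).

From (\ref{m3}) we also get $\int_{I_j}\D\le4M$. By (\ref{m1}), the Cauchy--Schwarz inequality and Lemma \ref{poin},
\[
\|u-\overline F\varrho\|_{L^1}\le\|u-F\varrho\|_{L^1}+\io\varrho|F-\overline F|\le C_N\ell_0^{1/2}M+C\ell^{3/4}\D^{1/2}.
\]
As $\overline F\varrho$ is a multiple of $E$, we have $\|u-ME\|_{L^1}\le2\|u-\overline F\varrho\|_{L^1}$. Integration over $I_j$ yields (\ref{m2}).
\qed

We can now improve the second inequality in (\ref{boot}).

\begin{lem}\label{upper}
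There is $C_\star\ge1$, independent of $N$, such that $u\le C_\star Mr_j^{-3}$ on $\Omega\times I_j$.
\end{lem}
\proof
For $t\le t_0+1$ this follows from $u\le2ME$, (\ref{c1}) and (\ref{c3}). For $t\ge t_0+1$, let $r=r_j(x)$ and $s:=\min\{1,r/2\}$, and let $Q$ be as in Lemma \ref{moser}. On $B_s(x)$ we have $r_i\ge r/2$ for all $i\le j$. By Lemma \ref{cons}, the oscillation of $\ln\rho$ on $Q$ is at most $C+C_NM\le C$, and $\rho_t\ge-s^{-2}\rho$ there if $\delta$ is small. Lemma \ref{moser} (i), applied to $u/\rho$, gives $u(x,t)\le CMs^{-3}\le CMr^{-3}$.
\qed

We fix $N:=2C_\star$. The third inequality in (\ref{boot}) can be improved because the collapsing aggregate degrades the tissue beneath it.

\begin{lem}\label{tissue}
We have $\eta v\le\frac{\delta r_j}{6\Lambda NM}$ on $\Omega\times I_j$.
\end{lem}
\proof
We may assume that $\eta>0$. Put $\delta':=\frac\delta{6\Lambda N\eta}$ and $\gamma:=\min\{1,\frac{\delta'}{4\beta}\}$. Fix $x\in\Omega$ and $t\in I_j$, and let $r=r_j(x)$. We must show that $v(x,t)\le\delta'r/M$. For $r\ge M$ this follows from $v\le C/K$.

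So let $r<M$. Then $j\ge1$, and since $t_1-t_0\ge2$, the interval
\[
J:=\Big[t-\frac{2\gamma r}M,\ t-\frac{\gamma r}M\Big]
\]
lies in $[t_0,t]$. Suppose that $I_i$ meets $J$. Then $\gamma r/M\le t-t_i\le C\ell_i/M$. Moreover, either $i\ge j-1$ or $|I_{i+1}|\le2\gamma r/M$. Hence
\[
r/C_N\le\ell_i\le Cr\qquad\mbox{and}\qquad r_i(x)\le r+2\ell_i\le Cr.
\]
Let $s$ be half the smallest of these $\ell_i$. By (\ref{c1}) and (\ref{c3}), $E\ge r^{-3}/C_N$ on $B_s(x)\times J$.

Since $2s^2\le CrM\le|J|$, by (\ref{m2}) there is an interval $J'\subset J$ of length $2s^2$ with $\int_{J'}\|u-ME\|_{L^1}\le C_N\ell_0^{1/4}Ms^2$. For $f:=\frac u{ME}$ this implies that
\[
s^{-5}\int_{J'}\int_{B_s(x)}|f-1|\le C_N\ell_0^{1/4}.
\]
By (\ref{c2}) and $s\le CM$ we have $|\rho_t|\le(1+\xi)\delta s^{-2}\rho$ in $\Omega\times J$, and hence $|E_t|\le2(1+\xi)\delta s^{-2}E$. The oscillation of $\ln E$ on $B_s(x)\times J'$ is at most $C$. So Lemma \ref{moser} (ii) gives
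\[
|f(x,\cdot)-1|\le C_N\ell_0^{1/4}+C\delta\le\tfrac12
\]
on the second half of $J'$, provided that $\delta$ is small. Thus $\int_Ju(x,\cdot)\ge\frac M{C_Nr}$. Integrating $v_t\le\beta-\eta uv$ from the left endpoint of $J$, we conclude that
\[
v(x,t)\le\frac CK\exp\Big(-\frac{\eta M}{C_Nr}\Big)+\frac{2\beta\gamma r}M\le\Big(\frac{C_N}K+\frac{\delta'}2\Big)\frac rM\le\frac{\delta'r}M.
\]
\qed

It remains to combine these lemmas with the stability of the profile.

\medskip
\noindent{\sc Proof} of Proposition \ref{coll}.\quad
On $I_j$ we introduce the variables $y=\frac{x-x_j}{\ell_j}$ and $\sigma=\frac{\kappa M(t-t_j)}{m\ell_j}$. Then
\[
\psi_\sigma=G*(\U(\psi)+R),\qquad R=m\ell_j^3\Big(\frac uM-\E\Big).
\]
As long as (\ref{boot}) holds, we have $|R|\le C_N\ly^{-3}$, and $\int\|R\|_{L^1}d\sigma\le C_N\ell_0^{1/4}$ by (\ref{c3}) and (\ref{m2}). By (\ref{pot}) with $\gamma=\ell_0^{1/12}$, the hypothesis on $R$ in Lemma \ref{step} therefore holds for any given $\eps_1$ once $\ell_0$ is small.

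Let $b_j:=\nabla(\psi-\Psi_j)(\cdot,t_j)$, so that $b_0=0$. Suppose that the construction has reached $t_j$, with
\begin{equation}\label{ind}
|b_i|\le\frac{\eps_1}{\ell_i}\quad(i\le j),\qquad|b_{i+1}-b_i|\le\frac{C_0\eps_1\ell_i}{r_i^2}\quad(i<j).
\end{equation}
Given $x$, let $i\le j$ be the largest index with $\ell_i\ge r_j(x)$, and let $i=0$ if there is none. In both cases $|b_i(x)|\le\eps_1/r_j(x)$ and $\ell_i\le2\Lambda r_j(x)$. Summing the increments from $i$ to $j$ gives $|b_j|\le(1+4\Lambda C_0)\eps_1/r_j$. We fix $\eps_1$ so small that $(1+5\Lambda C_0)\eps_1\le\frac12$.

The three inequalities in (\ref{boot}) with index $j$ then hold at $t_j$ with an extra factor $\frac12$. For the last two this follows, when $j\ge1$, from Lemmas \ref{upper} and \ref{tissue} and $r_j\le r_{j-1}\le3\Lambda r_j$. When $j=0$ it follows directly from (\ref{entry}), $u\le2ME$ and $r_0\ge M$. By (\ref{st1}) and the same two lemmas, the factor $\frac12$ persists as long as (\ref{boot}) holds. By continuity and Lemma \ref{loc}, we have $\tm>t_{j+1}$, and (\ref{boot}) holds on all of $[t_j,t_{j+1}]$. With $p$ and $q$ from Lemma \ref{step}, set
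\[
\ell_{j+1}:=\frac{\ell_j}{(1+p)\Lambda},\qquad x_{j+1}:=x_j-q\ell_{j+1}.
\]
Then (\ref{geo}) holds, and (\ref{st2}) gives (\ref{ind}) for $j+1$.

Thus the construction never stops. Let $T:=\lim t_j<\infty$ and $x_\star:=\lim x_j$. Then $|x_\star-x_0|\le\ell_0$ and $r_j(x)\ge|x-x_\star|$. On $I_j$, the number $T-t$ is comparable to $\ell_j/M$. So Lemma \ref{upper} gives the upper bound in (\ref{rate}) and the first claim in (\ref{dirac}).

By (\ref{m2}), (\ref{c1}) and (\ref{c3}), each $I_j$ contains a time at which $\int_{B_{\ell_j}(x_j)}u\ge M/C$. This gives the lower bound in (\ref{rate}), and in particular $T=\tm$. Finally,
\[
\int_{\Omega\setminus B_s(x_\star)}\varrho\le s^{-2}\io r_j^2\varrho\le Cs^{-2}\ell_j^{3/2}\to0\qquad\mbox{as }j\to\infty,
\]
so that (\ref{m1}) gives the second claim in (\ref{dirac}).
\qed

\section{From small data to concentration. Proof of Theorem \ref{main}}\label{s5}
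For $h,w>0$ and $\beta_w:=\frac{\beta w}{1+w}$, let
\[
V(h,w):=\frac{2\beta_w}{h-\eta+\sqrt{(h-\eta)^2+4\eta\beta_w}}.
\]
This smooth function is the equilibrium tissue density in the absence of cells, since
\begin{equation}\label{V}
-hv+\eta v(1-v)+\beta_w=-\Big(\eta v+\frac{\beta_w}V\Big)(v-V).
\end{equation}
It satisfies $V\le\frac\beta{h-\eta}$ for $h>\eta$. Denoting the mean over $\Omega$ by $[\,\cdot\,]$, we consider the equation
\begin{equation}\label{slow}
W_\theta=\G(W):=\frac{\rho_W}{[\rho_W]},\qquad\rho_W:=\exp\big(\kappa A^{-1}W+\xi V(\alpha A^{-1}W,W)\big).
\end{equation}
The map $\G$ is Lipschitz in $C^0(\bom)$ on each set of the form $\{c\le W\le C\}$ with $c>0$. Equation (\ref{slow}) describes (\ref{0}) in the limit of small mass.

\begin{lem}\label{track}
Let $W\in C^1([0,\Theta];C^0(\bom))$ be a positive solution of (\ref{slow}), and let $L>0$. There are $c,C>0$ such that the following holds. Suppose that $\|h_0\|_{C^2}+\|v_0\|_{L^\infty}\le L$ and that $\delta_1:=\|u_0\|_{L^\infty}+\|w_0-W(0)\|_{L^\infty}$ is sufficiently small. Then $\tm>t_\star:=\Theta|\Omega|/M$, and in $\Omega\times[2,t_\star]$,
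\[
\Big|w-W\Big(\frac{Mt}{|\Omega|}\Big)\Big|\le C\delta_1,\qquad|H|+|v-V(\alpha A^{-1}w,w)|+\Big|\frac u{ME}-1\Big|\le C(e^{-ct}+M).
\]
\end{lem}
\proof
We argue on the largest subinterval of $[0,t_\star]$ starting at $0$ on which the solution exists with $u\le1$ and $w\le\max W+1$. There $w\ge\frac12\min W(0)$, and $h\ge(1-e^{-t})/C$. Hence $h,H,v$ and $v_t$ are bounded, and so are $\ln\rho$ and $\rho_t$. The maximum principle for $u/\rho$ gives $u\le C\delta_1$ for $t\le2$, and Lemma \ref{moser} (i) gives $u\le CM$ for $t\ge1$.

Let $b(t):=e^{-ct}+M$ with $c>0$ sufficiently small. By (\ref{H}), both $H$ and $h-\alpha A^{-1}w$ are $O(b)$. With $V=V(\alpha A^{-1}w,w)$ we have $V_t=O(b)$, so that (\ref{V}) gives
\[
(v-V)_t=-\Big(\eta v+\frac{\beta_w}V\Big)(v-V)+O(b).
\]
As $\beta_w/V\ge1/C$, we obtain $|v-V|+|v_t|\le Cb$, and thus $|E_t|\le Cb$.

For $t\ge1$ the function $f:=\frac u{ME}$ is bounded and satisfies $\io E(f-1)=0$. By the inequalities of Poincar\'e and Young,
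\[
\frac d{dt}\io E(f-1)^2=-2\io E|\nabla f|^2-\io E_t(f^2-1)\le-\frac1C\io E(f-1)^2+Cb^2.
\]
So $\|f-1\|_{L^2}\le Cb$, and Lemma \ref{moser} (ii) gives $|f-1|\le Cb$ for $t\ge2$. Consequently
\[
w_t=\frac M{|\Omega|}\big(\G(w)+O(b)\big)\qquad\mbox{for }t\ge2.
\]
Since $\int_0^{t_\star}Mb\le CM\le C\delta_1$, Gronwall's lemma gives the estimate for $w$. For small $\delta_1$ these bounds improve the two assumed at the outset, and so they hold up to $t_\star$.
\qed

We now solve (\ref{slow}) backwards, at first without haptotaxis. Let $Y_i:=D(A^{i/2})$ with norm $\|\omega\|_i:=\|A^{i/2}\omega\|_{L^2}$. For $i=2,3$, this space consists of the functions in $W^{i,2}(\Omega)$ with vanishing normal derivative. For $\omega\in Y_2$ with $[\omega]=0$, write
\[
\varphi:=\kappa A^{-1}\omega,\qquad\G_0(\omega):=\frac{e^\varphi}{[e^\varphi]}=1+\varphi+\mathcal N(\omega).
\]
The standard product and composition estimates in $W^{3,2}\cap L^\infty$ give
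\begin{equation}\label{N}
\|\mathcal N(\omega)\|_3\le C\|\varphi\|_{L^\infty}\|\omega\|_1\qquad\mbox{if }\|\varphi\|_{L^\infty}\le1.
\end{equation}
Hence there is $c_0>0$ such that
\begin{equation}\label{diss}
\big(1-\G_0(\omega),\omega\big)_2\le-\kappa\|\omega\|_1^2+\|\mathcal N(\omega)\|_3\|\omega\|_1\le-\frac\kappa2\|\omega\|_1^2\qquad\mbox{if }\|\varphi\|_{L^\infty}\le c_0.
\end{equation}

\begin{lem}\label{back0}
For each $\omega^\star\in Y_2$ with $[\omega^\star]=0$, the solution of $\omega_s=1-\G_0(\omega)$, $\omega(0)=\omega^\star$, exists for all $s\ge0$, and $\|\omega(s)\|_2\to0$ as $s\to\infty$.
\end{lem}
\proof
The means of $\omega$ and $\varphi$ remain zero. Since $\varphi e^\varphi\ge\varphi$, it follows that
\[
\frac\kappa2\frac d{ds}\|\omega\|_0^2=-\io\G_0\,A\varphi=-\io\G_0\big(|\nabla\varphi|^2+\varphi\big)\le-\io\G_0|\nabla\varphi|^2.
\]
So $\varphi$ is bounded in $Y_2\subset L^\infty(\Omega)$. Then $\omega_s$ is bounded in $Y_2$, the solution is global, and $\int_0^\infty\io|\nabla\varphi|^2<\infty$. As $\varphi_s$ is bounded in $Y_2$, we obtain $\varphi\to0$ in $Y_1$, and by interpolation also in $L^\infty(\Omega)$.

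Now (\ref{diss}) gives $\int_0^\infty\|\omega\|_1^2<\infty$, and (\ref{N}) shows that $\|\mathcal N(\omega)\|_3$ is square integrable as well. The energy estimate in $Y_2$ for the equation $\omega_s=-\kappa A^{-1}\omega-\mathcal N(\omega)$ yields
\[
\big\|\omega(s)-e^{-\kappa(s-s_0)A^{-1}}\omega(s_0)\big\|_2^2\le C\int_{s_0}^\infty\|\mathcal N(\omega)\|_3^2\qquad\mbox{for }s\ge s_0.
\]
The operators $e^{-\kappa sA^{-1}}$ tend to zero strongly in $Y_2$. Letting first $s\to\infty$ and then $s_0\to\infty$ proves the claim.
\qed

Haptotaxis perturbs this flow only by a term which is integrable in time. Hence every prescribed signal profile can be reached, up to a large additive constant, from an almost homogeneous state.

\begin{lem}\label{back}
Let $\overline w>0$, $\eps'>0$ and $\varphi^\star\in C_0^\infty(\Omega)$. For all sufficiently large $K$ there are $\Theta>0$ and a positive solution $W\in C^1([0,\Theta];Y_2)$ of (\ref{slow}) such that
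\[
\|W(0)-\overline w\|_2\le\eps'\qquad\mbox{and}\qquad\kappa A^{-1}W(\Theta)=K+\varphi^\star.
\]
\end{lem}
\proof
Put $\Theta:=\frac{K+[\varphi^\star]}\kappa-\overline w$ and $n(s):=\overline w+\Theta-s$. We seek $W$ in the form $W(\Theta-s)=n(s)+\omega(s)$, where
\[
\omega_s=1-\G(n+\omega),\qquad\omega(0)=\omega^\star:=\frac{A\varphi^\star-[\varphi^\star]}\kappa.
\]
This is an ordinary differential equation in $Y_2$ which preserves $[\omega]=0$, and $\omega^\star$ does not depend on $K$.

For large $h$ and $w$, $V$ is a smooth function of $(\frac1h,\frac1w)$ up to $(0,0)$. So its first and second derivatives are $O(n^{-2})$ whenever $n\ge\overline w$ and $\frac h\alpha,w\in[\frac n2,\frac{3n}2]$. Subtracting the constant $\xi V(\alpha n,n)$ in the exponent does not change $\G$. Therefore
\begin{equation}\label{pert}
\|\G(n+\omega)-\G_0(\omega)\|_2\le\frac{C(R)}{n^2}\|\omega\|_2\qquad\mbox{if }n\ge\overline w,\ \|\omega\|_2\le R,\ \|\omega\|_{L^\infty}\le\frac n2.
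\end{equation}
We may assume that $\eps'\le1$ is so small that $\|\omega\|_2\le\eps'$ implies $\|\omega\|_{L^\infty}\le\overline w/2$ and $\|\varphi\|_{L^\infty}\le c_0$. Let $\eps'':=\frac12\eps'e^{-C(1)/\overline w}$.

The solution from Lemma \ref{back0} has norm less than $\eps''$ at some time $s_1$. By (\ref{pert}) and Gronwall's lemma, our $\omega$ converges to that solution on $[0,s_1]$ as $K\to\infty$. So $\|\omega(s_1)\|_2\le\eps''$ for large $K$. For $s\in[s_1,\Theta]$, and as long as $\|\omega\|_2\le\eps'$, (\ref{diss}) and (\ref{pert}) give
\[
\frac d{ds}\|\omega\|_2^2\le\frac{2C(1)}{n^2}\|\omega\|_2^2.
\]
Since $\int_0^\Theta n^{-2}\le1/\overline w$, we conclude that $\|\omega\|_2\le\eps'/2$ on all of $[s_1,\Theta]$.
\qed

\noindent{\sc Proof} of Theorem \ref{main}.\quad
It is enough to treat $\overline w>0$, as the case $\overline w=0$ follows by taking $\overline w$ small. Let $\ell_0$ and $K_0$ be as in Proposition \ref{coll}. We apply Lemma \ref{back} with $\varphi^\star:=\zeta\psi_0$ and with $\eps'$ small compared to $\eps$. In doing so we fix $K\ge K_0$ so large that also $W(\Theta)=\frac{K+A\varphi^\star}\kappa>\frac K{2\kappa}$ and $K+\varphi^\star>\chi\eta$.

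In Lemma \ref{track}, let $t_0:=t_\star-1$. As $\delta_1\to0$ we have $M\to0$ and $t_0\to\infty$. So at time $t_0$, uniformly in $\Omega$,
\[
w\to W(\Theta),\qquad H\to0,\qquad\chi h\to K+\zeta\psi_0,\qquad v-V(h,w)\to0,
\]
and $\frac u{ME}\to1$ uniformly in $\Omega\times[t_0,t_0+1]$. Hence all hypotheses of Proposition \ref{coll} hold when $\delta_1$ is small.

To obtain a smooth function $w^\circ$, replace $W(0)$ by a smooth positive function sufficiently close to it in $W^{2,2}(\Omega)$. By continuous dependence in $C^0(\bom)$, the corresponding solution of (\ref{slow}) exists on $[0,\Theta]$ and ends as close to $W(\Theta)$ as we wish. The preceding argument, applied to this solution, still verifies the hypotheses of Proposition \ref{coll}, for every $L$ and all small $\delta_1$. This proves the theorem.
\qed

\section{Discussion}\label{s6}
Theorem \ref{main} and Proposition \ref{direct} show that the answer to the question of \cite{SW} depends on the dimension. In the plane, an immobile intermediary prevents finite-time blow-up. In three dimensions it can cause blow-up for data which are harmless under direct production.

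The reason is that the fibroblasts store the history of the tumor. A small population cannot produce a strong signal at any one moment, but it can build one up over time. Lowering the mass therefore only delays the collapse: the proof shows that $MT$ stays between two positive constants as $M\to0$.

Two features of (\ref{0}) are essential to our argument. There is no logistic damping, which is known to give boundedness in a related three-dimensional system (\cite{HT}). Also, activated fibroblasts do not decay, which is what allows the accumulation in Section \ref{s5}.

We do not claim that all small solutions blow up, and indeed the spatially homogeneous ones are global. It remains open whether a generic $w_0$ has the property of $w^\circ$, and whether $w^\circ$ can be made small in every space $C^k(\bom)$.

\end{document}
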